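\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Col}{\mathrm{Col}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Prendiville's cubic binary system]{A short proof of decoupling for Prendiville's cubic binary system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Guo's sharp decoupling inequality for the surface in $\R^5$ generated by a non-degenerate binary cubic form, and hence of his bounds for the associated Diophantine system. The only result we quote is the Loomis--Whitney inequality. In particular, no decoupling theorem of lower degree is used.
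\end{abstract}

\maketitle

\section{Introduction}

Fix a real binary cubic form $\Phi$, and for $\xi=(t,s)$ put
\[
\gamma(\xi)=(\xi,\nabla\Phi(\xi),\Phi(\xi))\in\R^2\times\R^2\times\R .
\]
We assume that $\Phi$ is non-degenerate, meaning that it is not the cube of a linear form. Equivalently, $\Phi_t$ and $\Phi_s$ are linearly independent. Write $J_r(N)$ for the number of solutions of the five equations
\begin{equation}\label{system}
\gamma(z_1)+\dots+\gamma(z_r)=\gamma(z_{r+1})+\dots+\gamma(z_{2r}),\qquad z_i\in\{0,\dots,N\}^2 .
\end{equation}

\begin{thm}[Guo \cite{Guo}]\label{counting}
For all integers $r,N\ge1$ and all $\epsilon>0$,
\[
J_r(N)\lesssim_{r,\epsilon}N^{2r+\epsilon}+N^{4r-9+\epsilon}.
\]
If $\Phi$ has integer coefficients, then also $J_r(N)\gtrsim_r N^{2r}+N^{4r-9}$.
\end{thm}

The lower bound is easy. It does need an arithmetic hypothesis, since for $t^3+\sqrt2s^3$ the last equation splits into two. The upper bound comes from decoupling for the surface $\gamma([0,1]^2)$. For an integrable function $g$ on $[0,1]^2$, a set $\Delta\subset[0,1]^2$ and a ball $B=B(c,\rho)\subset\R^5$, let
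\[
E_\Delta g(x)=\int_\Delta g(\xi)e^{ix\cdot\gamma(\xi)}\,d\xi,\qquad
w_B(x)=\Big(1+\frac{|x-c|}{\rho}\Big)^{-C},
\]
with a fixed large exponent $C$.

\begin{thm}[Guo \cite{Guo}]\label{decoupling}
Let $\epsilon>0$ and $0<\delta\le1$, and let $\Delta$ run over the pieces into which the $\delta$-grid cuts $[0,1]^2$. For every $g$ and every ball $B$ of radius $\delta^{-3}$,
\[
\|E_{[0,1]^2}g\|_{L^9(w_B)}\lesssim_\epsilon
\delta^{-2(\frac12-\frac19)-\epsilon}\Big(\sum_\Delta\|E_\Delta g\|_{L^9(w_B)}^9\Big)^{1/9}.
\]
\end{thm}

The system \eqref{system} goes back to Prendiville \cite{Pre}, and Theorem \ref{counting} was obtained for $r\ge21$ by Parsell, Prendiville and Wooley \cite{PPW}. Guo's proof follows the method of Bourgain, Demeter and Guth \cite{BD1,BDG}. It uses the finiteness criterion for Brascamp--Lieb constants \cite{BCCT}, verified case by case, the corresponding Kakeya inequalities \cite{BBFL}, Wongkew's theorem \cite{Wo}, and decoupling for quadratic surfaces in $\R^4$ \cite{BD2}. These are then combined in two nested iterations. Guo and Zorin-Kranich \cite{GZK} streamlined the iteration by means of a Perron--Frobenius eigenvector, in a setting that includes $\Phi=t^2s$. Their proof still needs Kakeya--Brascamp--Lieb inequalities and lower degree decoupling. For the moment curve there is a short bilinear proof by Guo, Li, Yung and Zorin-Kranich \cite{GLYZ}. It too is an induction on the degree, and it uses osculating spaces of complementary dimensions. Here those spaces have dimensions $2$ and $4$ in $\R^5$.

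\medskip

Our proof makes two changes. The first is geometric. Two generic tangent planes of the surface span a hyperplane, whose normal is explicit. Both multilinear inequalities that we need are therefore instances of the Loomis--Whitney inequality.

The second change removes lower degree decoupling and the nested iterations. We regard the multilinear integrand as a probability density, and let $h(\rho)\in[0,5\log\rho]$ be its entropy between the scales $1$ and $\rho$. Three ball inflations show that decoupling into squares of side $1/R$ costs essentially the expected factor times
\[
\exp\Big(\frac{7h(R)-2h(R^2)-h(R^3)}{5}\Big).
\]
Since $7=2\cdot2+3$, this is harmless unless $h(\rho)/\log\rho$ drops when $\rho$ passes from $R$ to $R^2$ or to $R^3$. A bounded quantity cannot keep dropping, so some $R$ is good. One good scale is enough to close an induction on $\delta$.

Several ingredients are borrowed. Ball inflation along osculating spaces is from \cite{BDG}, and the spaces used here are those of \cite{Guo}. We prove it in the way Guth \cite{Guth1} proves the multilinear Kakeya inequality of Bennett, Carbery and Tao \cite{BCT}. Section \ref{sec-multi} is the argument of Bourgain and Guth \cite{BG}. The treatment there of $O(K)$ exceptional squares, and our transversality condition for a pair of tangent planes, are as in \cite{BD2}. The passage from integral to entropy inequalities is a standard duality; see \cite{CC}. The closest precedent we know for Section \ref{sec-iteration} is Guth's account \cite{Guth2} of quadratic decoupling in terms of the concentration of superlevel sets in balls of many sizes. Selecting a scale from a branching function is a familiar device in projection theory, and is used for restriction estimates in \cite{WW}. Replacing subspaces by their sums is familiar from projection theory as well. A different entropy, that of the frequency weights, appears in the recent proof of decoupling for the paraboloid in $\R^3$ by Oliveira and Ramos \cite{OR}.

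\medskip

{\bf Notation.} As in \cite{Guo}, the form $\Phi$ and the exponent in $w_B$ are fixed throughout. All constants may depend on them, and any other dependence is shown by a subscript. The function $e^{ix\cdot\eta}$ has frequency $\eta$. For an integer $K\ge1$, $\Col_K$ is the partition of $[0,1)^2$ into half-open squares of side $1/K$, and $\xi_Q$ is the lower left corner of a square $Q$. A $\rho$-cube is a set $\rho(k+[0,1)^5)$ with $k\in\Z^5$.

Fix a Schwartz function $\psi\not\equiv0$ on $\R^5$ with Fourier support in $B(0,1/2)$. Let $\phi$ be the multiple of $|\psi|^2*(1+|\cdot|)^{-6}$ with integral $1$, and let $\phi_\rho=\rho^{-5}\phi(\cdot/\rho)$. Then $\phi_\rho$ has Fourier support in $B(0,1/\rho)$, and
\[
\phi_\rho(x)\sim\rho\,(\rho+|x|)^{-6}.
\]
Hence $\phi_\rho\lesssim\rho\phi$ and $\phi*\phi_\rho\lesssim\phi_\rho$ for $\rho\ge1$. Also, if $U\ge0$, then any two values of $U*\phi_\rho$ on a $\rho$-cube are comparable. We use these facts freely.

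\section{The Loomis--Whitney inequality and ball inflation}

We use the Loomis--Whitney inequality \cite{LW} in the following form. If $\nu_1,\dots,\nu_5$ is a basis of $\R^5$ and $P_i$ is the orthogonal projection onto $\nu_i^\perp$, then for all measurable $g_i\ge0$,
\begin{equation}\label{LW}
\int_{\R^5}\prod_{i=1}^5g_i(P_ix)^{1/4}\,dx\le
\Big(\frac{|\nu_1|\cdots|\nu_5|}{|\det(\nu_1,\dots,\nu_5)|}\Big)^{1/4}
\prod_{i=1}^5\Big(\int_{\nu_i^\perp}g_i\Big)^{1/4}.
\end{equation}
This is the usual inequality after the substitution $x=\sum y_i\nu_i$.

Since $\Phi$ is a cubic form, Taylor's formula gives
\begin{equation}\label{translation}
\gamma(\xi+\zeta)=\gamma(\xi)+A_\xi\gamma(\zeta),
\end{equation}
where $A_\xi$ is the unipotent linear map of $\R^2\times\R^2\times\R$ defined by
\[
A_\xi(u,v,\tau)=\big(u,\ \nabla^2\Phi(\xi)u+v,\ \nabla\Phi(\xi)\cdot u+\xi\cdot v+\tau\big).
\]
For $d\in\{2,4\}$, let $V^d_\xi=A_\xi(\R^d\times\{0\})$, and let $\pi^d_\xi$ be the orthogonal projection onto this space.

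\begin{prop}\label{transverse}
There is an absolute integer constant $\Lambda$, and for each $K\ge\Lambda$ a constant $\Gamma_K$, with the following property. From any $\Lambda K$ points lying in distinct squares of $\Col_K$ one can select $\xi_1,\dots,\xi_{10}$, with repetitions allowed, such that
\begin{equation}\label{BL}
\int_{\R^5}\prod_{i=1}^{10}g_i(\pi^d_{\xi_i}x)^{\frac1{2d}}\,dx\le
\Gamma_K\prod_{i=1}^{10}\Big(\int_{V^d_{\xi_i}}g_i\Big)^{\frac1{2d}}
\end{equation}
for $d\in\{2,4\}$ and all measurable $g_i\ge0$.
\end{prop}

A tuple $(\xi_1,\dots,\xi_{10})$ with this property will be called \emph{$K$-transverse}.

\subsection{Proof of Proposition \ref{transverse}}
Let
\[
\nu(\xi,\xi')=\big(\tfrac12\nabla^2\Phi(\xi)\xi',\ -\tfrac12(\xi+\xi'),\ 1\big).
\]
This vector is symmetric in $\xi$ and $\xi'$. Euler's identity $\nabla^2\Phi(\xi)\xi=2\nabla\Phi(\xi)$ gives
\[
\nu(\xi,\xi')\cdot A_\xi(u,v,0)=\tfrac12(\xi-\xi')\cdot v .
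\]
Moreover, $A_\xi(u,0,0)\in V^2_{\xi'}$ forces $\nabla^2\Phi(\xi-\xi')u=0$. Therefore
\begin{equation}\label{normals}
V^4_\xi=\nu(\xi,\xi)^\perp,\qquad
V^2_\xi\oplus V^2_{\xi'}=\nu(\xi,\xi')^\perp\ \text{ if }\det\nabla^2\Phi(\xi-\xi')\ne0 .
\end{equation}

Consider the following eight polynomials in $\xi_1,\dots,\xi_{10}$:
\begin{gather*}
\det\big(\nu(\xi_i,\xi_i)\big)_{i=1}^5,\qquad
\det\big(\nu(\xi_i,\xi_i)\big)_{i=6}^{10},\qquad
\det\big(\nu(\xi_i,\xi_{i+5})\big)_{i=1}^5,\\
\det\nabla^2\Phi(\xi_i-\xi_{i+5})\quad(1\le i\le5).
\end{gather*}
Each has degree at most two in each $\xi_i$. The first three are not identically zero, because the components of $\nu(\xi,\xi)=(\nabla\Phi(\xi),-\xi,1)$ are linearly independent. Neither are the other five. Indeed, the coefficients of $\det\nabla^2\Phi$ are non-zero multiples of the three $2\times2$ minors of the coefficient matrix of $\Phi_t,\Phi_s$.

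We choose $\xi_1,\dots,\xi_{10}$ in turn from the given points, keeping all eight polynomials non-zero as polynomials in the variables not yet chosen. At each step it suffices to keep one coefficient of each polynomial non-zero, and so to avoid eight conics. A conic, possibly degenerate, is a union of $O(1)$ points and arcs along which both coordinates are monotone. It therefore meets the closures of only $O(K)$ squares of $\Col_K$. If $\Lambda$ is large, a choice is always available.

This argument allows the given points to range over the closures of their squares. By compactness, we can thus make all eight values $\gtrsim_K1$ in modulus.

For $d=4$, \eqref{BL} now follows from the Cauchy--Schwarz inequality and two applications of \eqref{LW}. For $d=2$, apply \eqref{LW} with $\nu_i=\nu(\xi_i,\xi_{i+5})$ to the functions
\[
\tilde g_i(y)=g_i(\pi^2_{\xi_i}y)\,g_{i+5}(\pi^2_{\xi_{i+5}}y),\qquad y\in\nu_i^\perp .
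\]
By \eqref{normals}, the left sides of \eqref{LW} and \eqref{BL} agree, and $y\mapsto(\pi^2_{\xi_i}y,\pi^2_{\xi_{i+5}}y)$ is an isomorphism of $\nu_i^\perp$ onto $V^2_{\xi_i}\times V^2_{\xi_{i+5}}$. Its Jacobian is $\gtrsim_K1$, again by compactness. Hence $\int\tilde g_i\lesssim_K\int g_i\int g_{i+5}$, which proves \eqref{BL}. \qed

\subsection{The ball-inflation lemma}
For a tuple $U=(U_1,\dots,U_{10})$ of non-negative integrable functions on $\R^5$, write
\[
[U]_\rho=\prod_{i=1}^{10}(U_i*\phi_\rho)^{1/10}.
\]

\begin{lem}[Ball inflation]\label{inflation}
Let $(\xi_1,\dots,\xi_{10})$ be $K$-transverse and $d\in\{2,4\}$. Let $L\ge2$ and $n\ge1$ be integers, let $\rho\geq 1$, and put $\rho'=L^n\rho$. Suppose that every $\eta$ in the Fourier support of $U_i$ satisfies
\begin{equation}\label{cone}
\dist(\eta,V^d_{\xi_i})\lesssim\frac{|\eta|}{L}+\frac1{\rho'} .
\end{equation}
Then for every $\rho'$-cube $B$,
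\[
\frac1{|B|}\int_B[U]_\rho^{5/d}\le C_K^n\inf_B\,[U]_{\rho'}^{5/d},
\]
where $C_K$ does not depend on $L$.
\end{lem}

\begin{proof}
Condition \eqref{cone} persists when $\rho'$ is decreased. So it is enough to prove the case $n=1$ and apply it $n$ times. By scaling, we may take $\rho=1$ and $\rho'=L$. Write $\pi_i=\pi^d_{\xi_i}$.

The Fourier support of $U_i*\phi$ lies in the slab where $|\eta|\le1$ and $\dist(\eta,V^d_{\xi_i})\lesssim1/L$. Let $\widehat{\chi_i}$ be a smooth cutoff adapted to this slab, so that $U_i*\phi=U_i*\phi*\chi_i$ and
\[
|\chi_i(x)|\lesssim L^{d-5}\big(1+|\pi_ix|+|x|/L\big)^{-12}\lesssim L^d(1+|\pi_ix|)^{-6}\phi_L(x).
\]
Fix $z\in B$. For $x\in B$ we obtain $U_i*\phi(x)\lesssim g_i(\pi_ix)$, where
\[
g_i(u)=L^d\int_{\R^5}(U_i*\phi)(y)\,(1+|u-\pi_iy|)^{-6}\,\phi_L(z-y)\,dy .
\]
The integral of $g_i$ over $V^d_{\xi_i}$ is $\lesssim L^d\,U_i*\phi*\phi_L(z)\lesssim L^d\,U_i*\phi_L(z)$. Now \eqref{BL} gives $\int_B[U]_1^{5/d}\lesssim_KL^5[U]_L(z)^{5/d}$.
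\end{proof}

\section{Parabolic rescaling}

Define
\[
A_{\xi,\sigma}(u,v,\tau)=A_\xi(\sigma u,\sigma^2v,\sigma^3\tau),\qquad
T_{\xi,\sigma}(y)=\gamma(\xi)+A_{\xi,\sigma}y .
\]
By \eqref{translation}, $T_{\xi,\sigma}\gamma(\zeta)=\gamma(\xi+\sigma\zeta)$. Since $\gamma(\R^2)$ lies in no affine hyperplane, it follows that
\begin{equation}\label{group}
T_{\xi,\sigma}T_{\xi',\sigma'}=T_{\xi+\sigma\xi',\sigma\sigma'} .
\end{equation}
Let $C_0=\sup|\gamma(\xi)|+\sup\|A_\xi^{-1}\|$, with both suprema over $[0,1]^2$. For $\xi\in[0,1)^2$ and $0<\delta\le1$, the set $\theta_{\xi,\delta}=T_{\xi,\delta}B(0,C_0)$ contains the $\delta^3$-neighbourhood of $\gamma(\xi+[0,\delta]^2)$.

A \emph{$\delta$-family} is a collection of Schwartz functions $f_\xi$, indexed by a $\delta$-separated subset of $[0,1)^2$, such that $f_\xi$ has Fourier support in $\theta_{\xi,\delta}$. We write $f=\sum_\xi f_\xi$ and $f_Q=\sum_{\xi\in Q}f_\xi$. Let $\D(\delta)$ be the best constant such that
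\[
\|f\|_9^9\le\D(\delta)\sum_\xi\|f_\xi\|_9^9
\]
for all $\delta$-families. H\"older's inequality gives $\D(\delta)\lesssim\delta^{-16}$. Both theorems will follow from the estimate
\begin{equation}\label{goal}
\D(\delta)\lesssim_\epsilon\delta^{-7-\epsilon}.
\end{equation}

\begin{lem}\label{rescaling}
Consider a $\delta$-family and an integer $1\le R\le1/\delta$. For $Q\in\Col_R$ and $\mathcal N\subset\Col_R$, the following hold.
\begin{enumerate}
\item[(a)] $\|f_Q\|_9^9\le\D(R\delta)\sum_{\xi\in Q}\|f_\xi\|_9^9$.
\item[(b)] $f_Q$ has Fourier support within $O(1/R)$ of $\gamma(\xi_Q)$, and $|f_Q|^2\lesssim|f_Q|^2*\phi_R$.
\item[(c)] There is a function $M_Q\ge|f_Q|^9$, with Fourier support in $A_{\xi_Q,1/R}B(0,1)$, such that $\int M_Q\lesssim\|f_Q\|_9^9$.
\item[(d)] $|\sum_{Q\in\mathcal N}f_Q|^2*\phi_R\lesssim\sum_{Q\in\mathcal N}|f_Q|^2*\phi_R$.
\end{enumerate}
\end{lem}

\begin{proof}
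By \eqref{group}, the functions with Fourier transforms $\widehat{f_\xi}\circ T_{\xi_Q,1/R}$, $\xi\in Q$, form an $R\delta$-family. This gives (a). Their sum $u$ has Fourier support in $B(0,O(1))$, which gives the first part of (b).

If a Schwartz function $v$ has Fourier support in a ball of radius $O(1)$, then $v=v*\chi$ with $|\chi|\lesssim\phi$. By Jensen's inequality, $|v|^q\lesssim|v|^q*\phi$ for $q=2,9$. Taking $v=f_Q(R\,\cdot)$ finishes (b). Taking $v=u$ and undoing the affine change of variables gives (c).

By (b), $(f_Q\overline{f_{Q'}})*\phi_R=0$ unless $|\xi_Q-\xi_{Q'}|\lesssim1/R$. For the remaining pairs use $|f_Qf_{Q'}|\le|f_Q|^2+|f_{Q'}|^2$. This proves (d).
\end{proof}

\section{From linear to multilinear estimates}\label{sec-multi}

From now on $K\ge\max(\Lambda,2)$, and $L$ is a multiple of $K$. We call a tuple $S=(S_1,\dots,S_{10})$ of squares in $\Col_L$ transverse if the tuple of their corners is $K$-transverse. Given a $\delta$-family, put
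\[
F^S=\prod_{i=1}^{10}\big(|f_{S_i}|^2*\phi\big)^{9/20}.
\]

\begin{lem}\label{broad}
If $L\le1/\delta$, then
\[
\|f\|_9^9\lesssim K^7\sum_{Q\in\Col_K}\|f_Q\|_9^9+L^{43}\max_{S\ \mathrm{transverse}}\int_{\R^5}F^S .
\]
\end{lem}

\begin{proof}
Fix a $K$-cube $B$ and $z\in B$. For any square $Q$, let $a_Q=(|f_Q|^2*\phi_K(z))^{1/2}$. If $Q\in\Col_K$, then $|f_Q|\lesssim a_Q$ on $B$, by Lemma \ref{rescaling}(b). Let $\mathcal N$ consist of $\Lambda K$ squares of $\Col_K$ with the largest values of $a_Q$. By Lemma \ref{rescaling}(d) and H\"older's inequality,
\begin{align*}
\frac1{|B|}\int_B\Big|\sum_{Q\in\mathcal N}f_Q\Big|^9
&\lesssim\Big(\sum_{Q\in\mathcal N}a_Q\Big)^7\sum_{Q\in\mathcal N}a_Q^2\\
&\le|\mathcal N|^7\sum_{Q\in\mathcal N}a_Q^9
\lesssim K^7\sum_{Q\in\Col_K}|f_Q|^9*\phi_K(z).
\end{align*}
By the triangle inequality, each $Q\in\mathcal N$ contains a square $Q'\in\Col_L$ with $a_Q\le(L/K)^2a_{Q'}$. Proposition \ref{transverse} selects a transverse tuple $S$ from these squares. On $B$ we then have
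\[
\Big|\sum_{Q\in\Col_K\setminus\mathcal N}f_Q\Big|^9
\lesssim\Big(K^2\min_{Q\in\mathcal N}a_Q\Big)^9
\le L^{18}\prod_{i=1}^{10}a_{S_i}^{9/10}
\lesssim L^{18}K^{9/2}F^S(z).
\]
Bound $F^S(z)$ by the sum over all transverse tuples, of which there are at most $L^{20}$. Then integrate both estimates in $z\in B$ and sum over $B$.
\end{proof}

\section{Choice of a scale and iteration}\label{sec-iteration}

The next proposition is the main step. It says that the multilinear term decouples efficiently at some scale, which may depend on $f$ but lies in a range independent of $\delta$.

\begin{prop}\label{good}
Let $0<\epsilon<1$, let $n_0\ge1$ be an integer, and put $n_1=3^{5/\epsilon}n_0$. Suppose that $L^{n_1}\le1/\delta$. For every $\delta$-family and every transverse tuple $S$, there is an integer $n\in[n_0,n_1]$ such that $R=L^n$ satisfies
\[
\int_{\R^5}F^S\le C_K^nR^{7+2\epsilon}\sum_{Q\in\Col_R}\|f_Q\|_9^9 .
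\]
\end{prop}

\subsection{Proof of Proposition \ref{good}}
Write $F=F^S$ and $\xi_i=\xi_{S_i}$. We may assume that no $f_{S_i}$ vanishes identically and, by homogeneity, that $\int F=1$. Put $\E u=\int uF$. For an integer $\rho\ge1$, let $F_\rho(x)$ be the average of $F$ over the $\rho$-cube containing $x$. Note that $F_1\sim F$. Define
\[
h(\rho)=\E\log(F_1/F_\rho).
\]
Up to constants depending on the data, $F$ is $O((1+|x|)^{-27})$ and every logarithm below is $O(\log(2+|x|))$. So all the expectations are finite.

\medskip

{\bf Step 1: the choice of $R$.} We have $F_1\le\rho^5F_\rho$ and $\E(F_\rho/F_1)=\int F_\rho=1$. With Jensen's inequality, these give
\[
0\le h(\rho)\le5\log\rho .
\]
Start from $R=L^{n_0}$. Replace $R$ by $R^2$ or by $R^3$ whenever this lowers $h(R)/\log R$ by more than $\epsilon$. After at most $5/\epsilon$ replacements we reach $R=L^n$, with $n_0\le n\le n_1$, such that $h(R^j)\ge jh(R)-j\epsilon\log R$ for $j=2,3$. Consequently
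\begin{equation}\label{scale}
7h(R)-2h(R^2)-h(R^3)\le7\epsilon\log R .
\end{equation}

\medskip

{\bf Step 2: ball inflation in terms of $h$.} Let $U$ be a tuple of non-zero, non-negative integrable functions. On each $\rho$-cube, $F/F_\rho$ has average $1$ and $[U]_\rho$ is comparable to a constant. So if $B$ is a union of $\rho$-cubes and $1\le q\le5/2$, then
\begin{equation}\label{weight}
\int_B[U]_\rho^q\,\frac F{F_\rho}\lesssim\int_B[U]_\rho^q .
\end{equation}
Suppose that $U$ satisfies \eqref{cone} with $\rho'=R\rho$. On each $\rho'$-cube $B$ the function $F_{\rho'}$ is constant, so \eqref{weight} and Lemma \ref{inflation} give
\[
\E\Big[\Big(\frac{[U]_\rho}{[U]_{\rho'}}\Big)^{5/d}\frac{F_{\rho'}}{F_\rho}\Big]
\lesssim C_K^n\sum_B\int_BF_{\rho'}=C_K^n .
\]
By Jensen's inequality,
\begin{equation}\label{entropy}
\E\log[U]_\rho\le\E\log[U]_{R\rho}+\frac d5\big(h(R\rho)-h(\rho)\big)+O_K(n).
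\end{equation}

\medskip

{\bf Step 3: three inflations.} With $M_Q$ as in Lemma \ref{rescaling}(c), let
\[
G_i=|f_{S_i}|^2,\qquad H_i=\sum_{Q\in\Col_R,\ Q\subset S_i}M_Q .
\]
To check \eqref{cone} for these tuples, note that $A_\xi=A_{\xi_i}+O(1/L)$ for $\xi\in S_i$.

By Lemma \ref{rescaling}(b), a frequency of $G_i$ has the form $\eta=\gamma(\xi)-\gamma(\xi')+O(1/R)$ with $\xi,\xi'\in S_i$. Here $|\xi-\xi'|\le|\eta|+O(1/R)$, and by \eqref{translation},
\[
\gamma(\xi)-\gamma(\xi')=A_{\xi'}\gamma(\xi-\xi')=A_{\xi_i}(\xi-\xi',0,0)+O(|\xi-\xi'|/L).
\]
Thus $G$ satisfies \eqref{cone} with $(d,\rho')=(2,R)$.

A frequency of $H_i$ has the form
\[
\eta=A_{\xi_Q}(u,v,\tau)=A_{\xi_i}(u,v,\tau)+O(|\eta|/L),\qquad|v|\le R^{-2},\quad|\tau|\le R^{-3}.
\]
Thus $H$ satisfies \eqref{cone} with $(d,\rho')=(2,R^2)$ and with $(d,\rho')=(4,R^3)$.

Since $h(1)=0$, inequality \eqref{entropy} yields
\begin{align}
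\E\log[G]_1&\le\E\log[G]_R+\tfrac25h(R)+O_K(n),\label{one}\\
\E\log[H]_R&\le\E\log[H]_{R^2}+\tfrac25\big(h(R^2)-h(R)\big)+O_K(n),\label{two}\\
\E\log[H]_{R^2}&\le\E\log[H]_{R^3}+\tfrac45\big(h(R^3)-h(R^2)\big)+O_K(n).\label{three}
\end{align}

\medskip

{\bf Step 4: conclusion.} There are at most $R^2$ squares $Q\in\Col_R$ in $S_i$. By Lemma \ref{rescaling}(d) and H\"older's inequality,
\[
(G_i*\phi_R)^{9/2}\lesssim R^7\sum_{Q\subset S_i}|f_Q|^9*\phi_R\le R^7H_i*\phi_R .
\]
Hence
\begin{equation}\label{four}
\tfrac92\,\E\log[G]_R\le\E\log[H]_R+7\log R+O(1).
\end{equation}
Let $\Sigma=\sum_{Q\in\Col_R}\|f_Q\|_9^9$. By \eqref{weight} and H\"older's inequality,
\[
\E\big([H]_{R^3}/F_{R^3}\big)\lesssim\int[H]_{R^3}\le\prod_{i=1}^{10}\Big(\int H_i\Big)^{1/10}\lesssim\Sigma .
\]
Since $F_1\sim F=[G]_1^{9/2}$, Jensen's inequality turns this into
\begin{equation}\label{five}
\E\log[H]_{R^3}\le\log\Sigma+\tfrac92\,\E\log[G]_1-h(R^3)+O(1).
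\end{equation}
Multiply \eqref{one} by $9/2$ and add \eqref{two}--\eqref{five}. The terms involving $G$ and $H$ cancel, leaving
\[
0\le\log(R^7\Sigma)+\tfrac15\big(7h(R)-2h(R^2)-h(R^3)\big)+O_K(n).
\]
By \eqref{scale}, we conclude that $\int F=1\le C_K^nR^{7+2\epsilon}\Sigma$. \qed

\subsection{Proof of \eqref{goal}}
Fix $0<\epsilon<1$ and let $n_0=\lceil43/\epsilon\rceil$. Given $K$, take $L$ so large that the constant in Proposition \ref{good} satisfies $C_K\le L^\epsilon$. Then $L^{43}C_K^n\le L^{2n\epsilon}$ for $n\ge n_0$. Lemma \ref{broad}, Proposition \ref{good} and Lemma \ref{rescaling}(a) show that, for $\delta\le L^{-n_1}$,
\[
\D(\delta)\le C_1K^7\D(K\delta)+C_1\max_{n_0\le n\le n_1}L^{n(7+4\epsilon)}\D(L^n\delta),
\]
where $C_1$ depends only on $\Phi$. Choose $K$ with $K^\epsilon\ge2C_1$. Then $\D^*(\delta)=\delta^{7+5\epsilon}\D(\delta)$ satisfies
\[
\D^*(\delta)\le\sup_{K\delta\le\delta'\le1}\D^*(\delta')\qquad\text{for }\delta\le L^{-n_1}.
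\]
As $\D^*$ is bounded on $[L^{-n_1},1]$, induction shows that the same bound holds on $(0,1]$. \qed

\subsection{Proof of Theorem \ref{decoupling}}
For $y\in\R^5$ let $\psi^y(x)=\psi(\delta^3(x-y))$. The functions $\psi^yE_\Delta g$, indexed by the corners $\xi_\Delta$, form a $\delta$-family. Hence
\[
\int|E_{[0,1]^2}g|^9|\psi^y|^9\le\D(\delta)\sum_\Delta\int|E_\Delta g|^9|\psi^y|^9 .
\]
The ratio $w_B(y)/w_B(x)$ and its reciprocal are at most $(1+\delta^3|x-y|)^C$, so
\[
\int|\psi^y(x)|^9w_B(y)\,dy\sim\delta^{-15}w_B(x).
\]
Integrate the first inequality against $w_B(y)\,dy$ and use \eqref{goal}. Since $\frac79=2(\frac12-\frac19)$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{counting}}
Let $\delta=1/(N+1)$ and $W(x)=\sum_\xi e^{ix\cdot\gamma(\xi)}$, where $\xi$ runs over $\delta\{0,\dots,N\}^2$. For $\lambda\ge\delta^{-3}$, the functions $\psi(x/\lambda)e^{ix\cdot\gamma(\xi)}$ form a $\delta$-family. Let $\mu_\lambda$ be the probability measure proportional to $|\psi(x/\lambda)|^9dx$. Then \eqref{goal} gives $\int|W|^9d\mu_\lambda\lesssim_\epsilon N^{9+\epsilon}$. Using H\"older's inequality if $r\le4$, and $|W|\lesssim N^2$ if $r\ge5$, we get
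\[
\int|W|^{2r}d\mu_\lambda\lesssim_{r,\epsilon}N^{2r+\epsilon}+N^{4r-9+\epsilon}.
\]
As $\lambda\to\infty$ the left side tends to $J_r(N)$, by the Riemann--Lebesgue lemma and the homogeneity of the equations \eqref{system}.

The diagonal solutions give $J_r(N)\ge N^{2r}$. If $\Phi$ has integer coefficients, the left side of \eqref{system} takes $O_r(N^9)$ values. The Cauchy--Schwarz inequality then gives $J_r(N)\gtrsim_rN^{4r-9}$. \qed

\end{document}
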